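\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{remarks}[1][Remarks]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}_2}

\begin{document}
\title{Optimal Injectivity Conditions for Real and Complex Bilinear Inverse Problems without Stability Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many bilinear measurements are needed to identify, up to scaling, an $s_1$-sparse vector of length $n_1$ and an $s_2$-sparse vector of length $n_2$. For complex signals, Kech and Krahmer proved that $2(s_1+s_2)-2$ measurements are optimal among stably injective maps. We remove the stability hypothesis and then treat real signals. If $n_1\geq 2s_1$ and $n_2\geq 2s_2$, with one inequality strict, the same number is optimal over the reals, even among arbitrary continuous measurement maps. For real signals in known subspaces the answer is different. If $n_1\equiv n_2 \pmod 2$, the generic number $2(n_1+n_2)-4$ is optimal if and only if an explicit Narayana number is odd. In particular, $4n-4$ measurements are necessary for real $n\times n$ matrices of rank one exactly when $n=2^k+1$. For all parameters, the real and complex optima differ at most by a logarithmic term. We deduce optimal identifiability conditions for real and complex sparse deconvolution.
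\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In a bilinear inverse problem, two unknown vectors $u$ and $v$ have to be determined from data $B(u,v)$ that depend linearly on each of them. Blind deconvolution and self-calibration are standard examples. At best one can recover the matrix $uv^t$. The identifiability problem asks for the smallest number of measurements for which this is possible for all signals in a given model. This number is the benchmark for any recovery method.

For deconvolution with generic dictionaries, Li, Lee and Bresler \cite{LLB} showed that more than $2(s_1+s_2)$ measurements suffice when $u$ is $s_1$-sparse and $v$ is $s_2$-sparse. Kech and Krahmer \cite{KK} lowered this to $2(s_1+s_2)-2$, and to $2(n_1+n_2)-4$ for vectors in known subspaces of dimensions $n_1$ and $n_2$. They also proved matching lower bounds for general bilinear maps, subject to two restrictions. In the sparse case the map has to be stably injective, because the set of differences of signals need not be closed. Moreover, the signals have to be complex, because the proof intersects projective varieties.

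For real signals, generic upper bounds persist, but lower bounds are much less understood. Eldar, Needell and Plan \cite{ENP} conjectured that $4nr-4r^2$ measurements are necessary for $n\times n$ matrices of rank $r$. The case $r=1$ is the bilinear problem with subspace constraints. In this case Xu \cite{Xu} proved the conjecture over the reals for $n=2^k+1$. He also disproved it for $n=4$, by a computer search modelled on Vinzant's example in phase retrieval \cite{Vinzant}. The recent survey \cite{XuSurvey} records the same state of knowledge. For real signals with sparsity constraints we know of no earlier lower bound that matches the generic one in a range of the form $n_i\geq Cs_i$.

Two neighbouring problems are better understood. For nonsingular real bilinear maps, Milgram \cite{Milgram} and Lam \cite{Lam} found constructions that beat the generic count by an amount depending on binary digits. For Hermitian matrices of rank one, Milgram's construction and non-embedding theorems for projective spaces determine the optimal number up to a logarithmic term \cite{HMW,WX}. These results served as a model for ours, but they concern different sets of matrices.

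In this paper we remove the first restriction of \cite{KK} entirely and the second one to a large extent. For real signals that are sparse in both arguments, the complex bound remains optimal, and nonlinear measurements do not help. For real signals in subspaces, we construct better measurements by imposing a circle symmetry on an otherwise generic map. This decides the rank one case of the conjecture of \cite{ENP} for every $n$. We do not determine the exact real optimum for all parameters. In the remaining cases we determine it up to an additive logarithmic term.

\textit{Outline.} Section \ref{prelim} introduces the notation. Section \ref{main} states the results, first for general measurements and then for deconvolution, and specifies which cases remain open. The proofs are given in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}
Throughout, $\F\in\{\R,\C\}$, $n_1,n_2\geq 2$ and $1\leq s_i\leq n_i$. We write $M_\F(p,q)$ for the space of $p\times q$ matrices over $\F$ and $M^r_\F(p,q)$ for the subset of matrices of rank at most $r$. The standard basis vectors are denoted by $e_j$, and $\ord N$ is the exponent of $2$ in the integer $N$. The signal set and its difference set are
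\begin{align*}
\mathcal{S}_\F:=\{uv^t: u\in\F^{n_1}\text{ is }s_1\text{-sparse},\ v\in\F^{n_2}\text{ is }s_2\text{-sparse}\},\qquad
\Delta_\F:=\mathcal{S}_\F-\mathcal{S}_\F.
\end{align*}
Bilinear maps $B:\F^{n_1}\times\F^{n_2}\to\F^m$ correspond to linear maps $M:M_\F(n_1,n_2)\to\F^m$ through $M(uv^t)=B(u,v)$. The map $B$ determines all pairs of non-zero sparse vectors up to the ambiguity $(u,v)\sim(\lambda u,\lambda^{-1}v)$ exactly when $M$ has the following property.

\begin{definition}($(s_1,s_2)$-injective.)
A linear map $M:M_\F(n_1,n_2)\to\F^m$ is $(s_1,s_2)$-injective if it is injective on $\mathcal{S}_\F$, that is, if $\ker M\cap\Delta_\F=\{0\}$. We denote by $m_\F$ the least $m$ for which such a map exists.
\end{definition}

In \cite{KK}, $M$ is called stably $(s_1,s_2)$-injective if in addition $\|M(X)\|\geq C\|X\|$ on $\Delta_\F$ for some $C>0$. Set
\begin{align*}
m_0:=\begin{cases}2(n_1+n_2)-4&\text{if }s_1=n_1,\ s_2=n_2,\\ 2(s_1+s_2)-2&\text{otherwise.}\end{cases}
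\end{align*}
Theorems III.1 and III.2 of \cite{KK} state that, over $\C$, a stably $(s_1,s_2)$-injective map exists if and only if $m\geq m_0$, and that almost all maps then have this property.

\section{Main Results}\label{main}
\subsection{Tight Bounds for the Injectivity Problem}
We begin with complex signals, for which the stability hypothesis can be dropped by an elementary argument. The statement is new when $(s_1,s_2)\neq(n_1,n_2)$.

\begin{theorem}\label{thmC}(Complex signals.)
For all parameters, $m_\C=m_0$.
\end{theorem}

Our first result for real signals concerns the sparse regime.

\begin{theorem}\label{thmS}(Real signals with sparsity constraints.)
Let $n_1\geq 2s_1$ and $n_2\geq 2s_2$, and let at least one of these inequalities be strict. If $f:\mathcal{S}_\R\to\R^m$ is continuous and injective, then
\begin{align*}
m\geq 2(s_1+s_2)-2.
\end{align*}
In particular, $m_\R=m_0$.
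\end{theorem}

If both inequalities are strict, the proof uses only non-negative vectors $u$ and $v$, so positivity of the signals does not lower the bound either. On the other hand, sparsity in one argument alone is not enough.

\begin{proposition}\label{propH}
If $s_2=n_2$ is divisible by $4$ and $m_0\equiv 2\pmod 4$, then $m_\R\leq m_0-2$.
\end{proposition}

This applies, for instance, to $s_2=n_2=4$, any even $s_1$ and any $n_1>s_1$.

Next we consider subspace constraints. The relevant quantity is the Narayana number
\begin{align*}
\delta(p,q):=\frac{(p+q-3)!\,(p+q-4)!}{(p-1)!\,(p-2)!\,(q-1)!\,(q-2)!}.
\end{align*}

\begin{theorem}\label{thmD}(Real signals with subspace constraints.)
Let $s_1=n_1$ and $s_2=n_2$. Assume that $n_1\equiv n_2\pmod 2$ or that one of $n_1,n_2$ is divisible by $4$. Then
\begin{align*}
m_\R=2(n_1+n_2)-4\quad\Longleftrightarrow\quad \delta(n_1,n_2)\text{ is odd}.
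\end{align*}
In particular, for $n_1=n_2=n$ we have $m_\R=4n-4$ if $n=2^k+1$ for some $k\geq 0$, and $m_\R\leq 4n-5$ for all other $n$.
\end{theorem}
\begin{remarks}
(a) The implication ``$\Leftarrow$'' is the known parity argument \cite{FFL,CEHV,Xu} and holds for all $n_1,n_2$. The new part is the converse. For $n_1=n_2=4$ it gives a proof without computer assistance that eleven measurements suffice, as found in \cite{Xu}.

(b) We have not decided the converse when one of $n_1,n_2$ is odd and the other is congruent to $2$ modulo $4$.
\end{remarks}

Finally, the saving over the reals is always small.

\begin{theorem}\label{thmL}(Real signals, all parameters.)
For all parameters,
\begin{align*}
m_0-2-2\log_2(s_1+s_2)\leq m_\R\leq m_0.
\end{align*}
Almost all real linear maps with $m\geq m_0$ are $(s_1,s_2)$-injective.
\end{theorem}
\begin{remarks}
(a) The upper bound is a standard dimension count (cf.~\cite{ENP,KK,WX}). The new part is the lower bound.

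(b) Outside Theorem \ref{thmS} and the case of odd $\delta$, we do not in general know the exact value of $m_\R$. We also do not know whether $m_0-m_\R$ is unbounded.
\end{remarks}

\subsection{Blind Deconvolution with Subspace and Sparsity Constraints}
Let $\circledast$ denote circular convolution on $\F^m$. We call a pair of dictionaries $(E,D)\in M_\F(m,n_1)\times M_\F(m,n_2)$ identifiable if the linear map associated with $(u,v)\mapsto(Eu)\circledast(Dv)$ is $(s_1,s_2)$-injective. Subspace constraints correspond to $s_i=n_i$.

\begin{theorem}\label{thmConv}(Deconvolution.)
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $\F=\C$;
\item[(ii)] $\F=\R$ and the parameters are as in Theorem \ref{thmS};
\item[(iii)] $\F=\R$, $s_1=n_1$, $s_2=n_2$ and $\delta(n_1,n_2)$ is odd.
\end{itemize}
If $m\geq m_0$, then almost all pairs $(E,D)$ over $\F$ are identifiable. If $m<m_0$, then no pair is identifiable.
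\end{theorem}

In \cite{KK}, optimality under sparsity constraints was obtained for complex signals under the premise of stability.

\section{Proofs}\label{proofs}
\subsection{Background and Notation}
Dimensions of complex algebraic sets are complex dimensions, and dimensions of semialgebraic sets are real dimensions \cite{BCR}. The real points of a complex algebraic set $Z$ form a set of dimension at most $\dim Z$. For $p,q\geq2$, the set $M^2_\C(p,q)$ is a cone of dimension $2(p+q)-4$ over a projective variety of degree $\delta(p,q)$ \cite[Proposition 12.2 and Example 19.10]{Harris}. The set $\mathcal{S}_\R$ has dimension $s_1+s_2-1$, and $\Delta_\R=M^2_\R(n_1,n_2)$ in the subspace case. Hence $\dim\Delta_\R\leq m_0$ for all parameters.

All our constructions rest on the following dimension count, in which symmetries of the kernel save equations.

\begin{proposition}\label{propOrbit}
Let $\mathcal{F}$ be a finite-dimensional real vector space of real-linear maps on a finite-dimensional space $V$, and let $\mathcal{X}\subseteq V$ be semialgebraic. Assume that
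\begin{itemize}
\item[(i)] for each $X\in\mathcal{X}$, the space $\{M\in\mathcal{F}:M(X)=0\}$ has codimension $e$ in $\mathcal{F}$;
\item[(ii)] for each $M\in\mathcal{F}$, the set $\ker M\cap\mathcal{X}$ is empty or has dimension at least $g$.
\end{itemize}
If $\dim\mathcal{X}<e+g$, then $\ker M\cap\mathcal{X}=\emptyset$ for almost all $M\in\mathcal{F}$.
\end{proposition}
\begin{proof}
By (i), the semialgebraic set $\{(M,X)\in\mathcal{F}\times\mathcal{X}:M(X)=0\}$ has dimension at most $\dim\mathcal{F}+\dim\mathcal{X}-e$. By (ii), its projection to $\mathcal{F}$ has dimension at most $\dim\mathcal{F}+\dim\mathcal{X}-e-g<\dim\mathcal{F}$.
\end{proof}

Let $\mathcal{F}$ consist of all linear maps to $\R^m$, and take $\mathcal{X}=\Delta_\R\setminus\{0\}$, $e=m$ and $g=1$. The proposition shows that almost all real maps with $m\geq m_0$ are $(s_1,s_2)$-injective. Thus $m_\R\leq m_0$, which we use from now on without comment.

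\subsection{Proofs of Theorem \ref{thmC} and Proposition \ref{propH}}
Although $\Delta_\F$ need not be closed, it contains a closed subset of full dimension.

\begin{proposition}\label{propRed}
Unless $s_1=s_2=1$, there are $p,q\geq2$ with $2(p+q)-4=m_0$ such that $\Delta_\F$ contains every matrix of rank at most two supported on the upper left $p\times q$ block. If $s_1=s_2=1$, then $m_0=2$ and $\Delta_\F$ contains a two-dimensional subspace.
\end{proposition}
\begin{proof}
If $s_1=s_2=1$, take the span of $e_1e_1^t$ and $e_2e_1^t$. In the subspace case take $(p,q)=(n_1,n_2)$. In all other cases we may assume, after transposing, that $s_1<n_1$ and $s_2\geq2$. Take $(p,q)=(s_1+1,s_2)$. The columns of any $X\in M^2_\F(p,q)$ lie in a two-dimensional subspace of $\F^{s_1+1}$. Let $u,u'$ be its basis in reduced echelon form. Each of these vectors has a zero coordinate and is therefore $s_1$-sparse. Now $X=uv^t-u'v'^t$ for suitable $v,v'\in\F^{s_2}$.
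\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}.]
By Proposition \ref{propRed}, $\Delta_\C$ contains a closed algebraic cone of dimension $m_0$. Fewer than $m_0$ linear forms have a common non-zero root on such a cone, so $m_\C\geq m_0$. The reverse inequality is \cite[Theorem III.2]{KK}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH}.]
Identify $\R^{n_2}$ with $\HH^{n_2/4}$, where $\HH$ denotes the quaternions. This identifies $M_\R(n_1,n_2)$ with $\HH^n$, where $n=n_1n_2/4$. Right multiplication by $h\in\HH\setminus\{0\}$ sends $uv^t$ to $u(vh)^t$. Since $v$ is unconstrained, this defines a free action on $\mathcal{X}:=\Delta_\R\setminus\{0\}$. Let $\mathcal{F}$ consist of the maps $X\mapsto AX$, where $A$ is a quaternionic $r\times n$ matrix and $4r=m_0-2$. Their kernels are invariant under the action. Proposition \ref{propOrbit} thus applies with $e=m_0-2$ and $g=4$.
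\end{proof}

\subsection{Proof of Theorem \ref{thmS}}
In this subsection all chains and homology groups have coefficients in $\Z/2$. The support $|\Gamma|$ of a cellular chain $\Gamma$ is the union of the closed cells occurring in it. We use Borsuk's theorem that an odd self-map of a sphere has odd degree \cite[Proposition 2B.6]{Hatcher}.

The idea of using pairs of product cycles that meet in a single point is taken from Skopenkov's proof \cite{Skopenkov} of the theorem of Ummel \cite{Ummel} that $K_5\times K_5$ does not embed in $\R^4$. The local ingredient is the van Kampen--Flores configuration \cite{Matousek}, as it appears in intrinsic linking theorems such as \cite{LS}.

Let $\Sigma(n,s)$ be the set of $s$-sparse vectors in $\R^n$ of $\ell_1$-norm one. It is a simplicial complex of dimension $s-1$ with vertices $\pm e_j$. The theorem follows from the next proposition, which we prove at the end of this subsection.

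\begin{proposition}\label{propCycle}
Let $n\geq2s$ and $\Sigma:=\Sigma(n,s)$. There is a cellular $(2s-2)$-cycle $\Gamma$ in $\Sigma\times\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] Both projections $\Sigma\times\Sigma\to\Sigma$ map the homology class of $\Gamma$ to zero.
\item[(ii)] The set $|\Gamma|$ meets the diagonal in exactly one point.
\item[(iii)] This point has a neighbourhood in $|\Gamma|$ that is invariant under the swap $(u,u')\mapsto(u',u)$ and homeomorphic to an open ball in $\R^{2s-2}$, in such a way that the swap becomes $z\mapsto-z$.
\end{itemize}
If $n>2s$, then $\Gamma$ can be chosen to involve only non-negative vectors.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmS}.]
By symmetry we may assume $n_1>2s_1$. Let $\Gamma_i$ be the cycle of Proposition \ref{propCycle} for $\Sigma_i:=\Sigma(n_i,s_i)$, with $\Gamma_1$ non-negative. The chain
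\begin{align*}
Z:=\Gamma_1\times\Gamma_2\times[0,2]
\end{align*}
has dimension $N:=2(s_1+s_2)-3$. Suppose that $m\leq N$. After appending zero coordinates to $f$, we may assume $m=N$. Define $F:|Z|\to\R^N$ by
\begin{align*}
F(u,u',v,v',\tau):=f(\tau\, uv^t)-f\big((2-\tau)\,u'v'^t\big).
\end{align*}
If $F$ vanishes at a point, then $\tau uv^t=(2-\tau)u'v'^t$. The entries of $u$ and of $u'$ sum to one, so adding up the rows gives $\tau v=(2-\tau)v'$. Hence $\tau=1$, $v=v'$ and $u=u'$. By (ii), $F$ therefore has exactly one zero $z_0$. Let $\Phi:=F/\|F\|_2:|Z|\setminus\{z_0\}\to S^{N-1}$.

By (iii), a neighbourhood of $z_0$ in $|Z|$ is homeomorphic to an open ball in $\R^N$, on which the involution
\begin{align*}
(u,u',v,v',\tau)\mapsto(u',u,v',v,2-\tau)
\end{align*}
acts as $z\mapsto-z$. This involution changes the sign of $F$. Let $U$ be a small closed ball centred at $z_0$ in this chart. By Borsuk's theorem, $\Phi_*[\partial U]\neq0$ in $H_{N-1}(S^{N-1})$. (For $N=1$ this class is the sum of the two points of $S^0$.)

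Near $z_0$ the chain $Z$ represents the fundamental class of the chart. Hence $\partial U$ is homologous in $|Z|\setminus\{z_0\}$ to
\begin{align*}
\partial Z=\Gamma_1\times\Gamma_2\times\{0\}+\Gamma_1\times\Gamma_2\times\{2\}.
\end{align*}
For $\tau=0$ we have $F=f(0)-f(2u'v'^t)$. This depends only on $(u',v')$ and has no zero on $\Sigma_1\times\Sigma_2$. So at $\tau=0$ the map $\Phi$ factors through the projection to $\Sigma_1\times\Sigma_2$, and by (i) it sends the class of $\Gamma_1\times\Gamma_2\times\{0\}$ to zero. The same holds at $\tau=2$. Therefore $\Phi_*[\partial U]=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propCycle}.]
For $a\geq0$ let $\mathcal{D}_a$ be the set of pairs $(x,x')$ of non-negative $a$-sparse vectors in $\R^{2a+1}$ with disjoint supports. The map $(x,x')\mapsto x-x'$ identifies $\mathcal{D}_a$ with the set of vectors of median zero. This set projects homeomorphically onto $\R^{2a+1}/\R(1,\dots,1)$. Thus $\mathcal{D}_a\cong\R^{2a}$, and the swap becomes $z\mapsto -z$.

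We also need a simple count. Let $V$ be a set of $2a+2$ elements with a marked element $*$, and let $J,J'\subseteq V$ be disjoint sets of size $a$. The number of sets $I\subseteq V$ of size $a+1$ with $*\in I$, $J\subseteq I$ and $J'\subseteq V\setminus I$ equals
\begin{align}\label{count}
2\ \text{ if }*\in J,\qquad 0\ \text{ if }*\in J',\qquad 1\ \text{ otherwise.}
\end{align}

First let $n>2s$. Put $a:=s-1$, $V:=\{e_2,\dots,e_{2s+1}\}$ and $*:=e_{2s+1}$. For $I\subseteq V$ of size $s$, let $\gamma_I$ be the boundary of the simplex with vertex set $\{e_1\}\cup I$. This is an $(s-1)$-sphere in $\Sigma$ consisting of non-negative vectors. Define
\begin{align*}
\Gamma:=\sum_{I\ni *}\gamma_I\times\gamma_{V\setminus I}.
\end{align*}
Each summand is a product of two spheres. Its projections vanish in homology, for dimension reasons if $s>1$ and because a $0$-sphere has two points if $s=1$. This proves (i). The two spheres in a summand have only the point $e_1$ in common, so $|\Gamma|$ meets the diagonal at most in $(e_1,e_1)$.

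By \eqref{count}, the cells of $\Gamma$ containing $(e_1,e_1)$ are exactly the products of the simplices on $\{e_1\}\cup J$ and $\{e_1\}\cup J'$, where $J,J'\subseteq V\setminus\{*\}$ are disjoint and of size $a$. The barycentric coordinates at the vertices in $V\setminus\{*\}$ therefore identify a neighbourhood of $(e_1,e_1)$ in $|\Gamma|$ with a neighbourhood of the origin in $\mathcal{D}_a$. This proves (ii) and (iii).

Now let $n=2s$. Put $V_j:=\{\pm e_{2j-1},\pm e_{2j}\}$ with marked element $e_{2j}$. The join $V_1*\dots*V_s$ is a subcomplex of $\Sigma$. Define
\begin{align*}
\Gamma:=\sum_{I_2,\dots,I_s}\big(\{e_1,e_2\}*I_2*\dots*I_s\big)\times\big(\{e_1,-e_2\}*(V_2\setminus I_2)*\dots*(V_s\setminus I_s)\big),
\end{align*}
where $I_j$ runs over the two-element subsets of $V_j$ containing $e_{2j}$. Again each summand is a product of two $(s-1)$-spheres that meet only in $e_1$. Consider the product of the simplices on $\{e_1,w_2,\dots,w_s\}$ and $\{e_1,w_2',\dots,w_s'\}$, where $w_j,w_j'\in V_j$. By \eqref{count} with $a=1$, it occurs in $\Gamma$ exactly when $w_j$ and $w_j'$ are distinct and unmarked for all $j$. So near $(e_1,e_1)$ the set $|\Gamma|$ coincides with $\mathcal{D}_1^{\,s-1}\cong\R^{2s-2}$, and (i)--(iii) follow as before.
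\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Write $(p,q):=(n_1,n_2)$. For the three propositions below, assume $p\equiv q\pmod2$ and set
\begin{align*}
P:=\frac{p-1}{2},\qquad Q:=\frac{q-1}{2},\qquad K:=P+Q\in\Z.
\end{align*}
We index rows by $\Lambda_1:=\{-P,-P+1,\dots,P\}$ and columns by $\Lambda_2:=\{-Q,-Q+1,\dots,Q\}$. For $k\in\Z$, the antidiagonal $X_{[k]}$ of a matrix $X$ is the vector of its entries $X_{\lambda\mu}$ with $\lambda+\mu=k$. Let $S(X):=\{k:X_{[k]}\neq0\}$, and for $S\subseteq\{-K,\dots,K\}$ let
\begin{align*}
\mathcal{Z}_S:=\{X\in M^2_\C(p,q):S(X)\subseteq S\}.
\end{align*}

Two linear forms on each antidiagonal, and one on each of the two corners, suffice to detect all matrices of rank at most two. This well-known construction (cf.~\cite{CMW}) uses $4K=m_0$ forms. We will drop one form from each of two antidiagonals $\pm k^*$ and add one on the antidiagonal $0$. The following propositions show that this is possible. Their proofs are deferred to the end of the subsection.

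\begin{proposition}\label{propCut}
Let $\ell_k$ be the length of the $k$-th antidiagonal. For every interval $J$, possibly empty,
\begin{align*}
\dim\mathcal{Z}_S\leq\dim\mathcal{Z}_{S\cap J}+\sum_{k\in S\setminus J}\min(2,\ell_k).
\end{align*}
In particular $\dim\mathcal{Z}_S\leq\sum_{k\in S}\min(2,\ell_k)$. The same holds if $\Lambda_1$ and $\Lambda_2$ are replaced by subsets.
\end{proposition}

\begin{proposition}\label{propInv}
If $S\neq\emptyset$ and $\dim\mathcal{Z}_S=2|S|$, then there are two different pairs of sets $(A,B)$ with
\begin{align}\label{tight}
A\subseteq\Lambda_1,\qquad B\subseteq\Lambda_2,\qquad A+B=S,\qquad |A|+|B|-1=|S|.
\end{align}
\end{proposition}

\begin{proposition}\label{propK}
(i) The number $\delta(p,q)$ is even if and only if $\lfloor P\rfloor$ and $\lceil Q\rceil-1$ have a binary digit $1$ in a common position, or $\lfloor Q\rfloor$ and $\lceil P\rceil-1$ do.

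(ii) In that case there is an integer $0<k^*<K$ with the following property. For every $S=-S$ with $0\notin S$ and $\max S=k^*$, at most one pair $(A,B)$ satisfies \eqref{tight}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmD}.]
Suppose that $\delta(p,q)$ is odd, for arbitrary $p,q\geq2$. A generic real linear space of codimension $m_0-1$ meets the projectivization of $M^2_\C(p,q)$ in $\delta(p,q)$ points. Complex conjugation permutes these points, so one of them is real. By compactness of the real projective variety, every real linear space of this codimension contains a non-zero real matrix of rank at most two. Hence $m_\R=m_0$.

If one of $p,q$ is odd and the other is divisible by $4$, then $m_\R<m_0$ by Proposition \ref{propH}, and consequently $\delta(p,q)$ is even. It remains to prove $m_\R<m_0$ when $p\equiv q\pmod2$ and $\delta(p,q)$ is even. Let $k^*$ be as in Proposition \ref{propK}.

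\textit{Step 1: the measurements.} Choose a real-linear isomorphism from $\R^p$ onto the space $\{x\in\C^{\Lambda_1}:x_{-\lambda}=\overline{x_\lambda}\}$, and likewise for $\R^q$. Their matrices $U_1$ and $U_2$ are invertible over $\C$. So $X\mapsto U_1XU_2^t$ is a rank-preserving isomorphism from $M_\R(p,q)$ onto
\begin{align*}
\mathcal{R}:=\{X\in\C^{\Lambda_1\times\Lambda_2}:X_{-\lambda,-\mu}=\overline{X_{\lambda\mu}}\text{ for all }\lambda,\mu\}.
\end{align*}
For $1\leq k\leq K$, put $t_k:=1$ if $k\in\{k^*,K\}$ and $t_k:=2$ otherwise. Let $\mathcal{F}$ be the space of maps
\begin{align*}
M:\mathcal{R}\to\R^3\oplus\bigoplus_{k=1}^K\C^{t_k},\qquad X\mapsto\big(T_0X_{[0]},T_1X_{[1]},\dots,T_KX_{[K]}\big),
\end{align*}
where $T_0$ is real-linear and $T_1,\dots,T_K$ are complex-linear. The target has real dimension $3+2(2K-2)=m_0-1$. The group $\R_{>0}\times S^1$ acts on $\mathcal{R}$ by
\begin{align*}
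X_{\lambda\mu}\mapsto r\,e^{i(\lambda+\mu)\theta}X_{\lambda\mu}.
\end{align*}
This action preserves the rank, the set $S(X)$ and the kernel of every $M\in\mathcal{F}$.

\textit{Step 2: the strata.} The non-zero matrices of rank at most two in $\mathcal{R}$ are partitioned into the semialgebraic sets
\begin{align*}
\mathcal{X}_S:=\{X\in\mathcal{R}:\operatorname{rank}X\leq2,\ S(X)=S\},\qquad S=-S\neq\emptyset,
\end{align*}
and $\dim\mathcal{X}_S\leq\dim\mathcal{Z}_S$. It suffices to show that Proposition \ref{propOrbit} applies to each of them. Let $\chi$ be the indicator function of $S$, and put $w:=2|S|-2\chi(K)$. For $X\in\mathcal{X}_S$, the condition $M(X)=0$ has codimension
\begin{align*}
e=3\chi(0)+2\sum_{k=1}^K t_k\chi(k)=w-2\chi(k^*)+\chi(0).
\end{align*}
Since $\ell_{\pm K}=1$, Proposition \ref{propCut} gives $\dim\mathcal{Z}_S\leq w$. For $S=\{0\}$ we have $w=2$ and $e=3$, so we may take $g=1$. For all other $S$ the orbits in $\mathcal{X}_S$ are two-dimensional. We may then take $g=2$, and have to show
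\begin{align}\label{goal}
\dim\mathcal{Z}_S\leq w-2\chi(k^*)+\chi(0)+1.
\end{align}
This follows from $\dim\mathcal{Z}_S\leq w$ unless $k^*\in S$ and $0\notin S$.

\textit{Step 3: the critical strata.} Let $k^*\in S$ and $0\notin S$, and put $S':=S\cap[-k^*,k^*]$. By Propositions \ref{propCut}, \ref{propInv} and \ref{propK}(ii), we have $\dim\mathcal{Z}_{S'}\leq2|S'|-1$. Proposition \ref{propCut} with $J=[-k^*,k^*]$ now yields
\begin{align*}
\dim\mathcal{Z}_S\leq2|S'|-1+2|S\setminus S'|-2\chi(K)=w-1,
\end{align*}
which is \eqref{goal}. So almost every $M\in\mathcal{F}$ has no non-zero matrix of rank at most two in its kernel, and $m_\R\leq m_0-1$.

Finally, let $p=q=n$. If $n$ is even, then $\lfloor P\rfloor=\lceil P\rceil-1$, so by Proposition \ref{propK}(i) the number $\delta(n,n)$ is odd only for $n=2$. If $n$ is odd, then $P$ and $P-1$ have no common digit $1$ exactly when $P$ is a power of two. Thus $\delta(n,n)$ is odd if and only if $n=2^k+1$ with $k\geq0$.
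\end{proof}

\begin{proof}[Proof of Proposition \ref{propCut}.]
The first and the last non-zero antidiagonal of a matrix of rank at most two have at most two non-zero entries each. Indeed, three such entries would form the diagonal of a triangular $3\times3$ submatrix. For each $k\in S\setminus J$ choose $\min(2,\ell_k)$ linear forms in $X_{[k]}$ that have no non-zero $2$-sparse common root, for example rows of a Vandermonde matrix. If all these forms vanish at a non-zero $X\in\mathcal{Z}_S$, then $\min S(X)$ and $\max S(X)$ lie in $J$. Hence their common zero set in $\mathcal{Z}_S$ is $\mathcal{Z}_{S\cap J}$. As $\mathcal{Z}_S$ is an algebraic cone, each form lowers its dimension by at most one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propInv}.]
For $X\in\mathcal{Z}_S$, let $A$ and $B$ be the sets of its non-zero rows and columns. The matrices of rank one with given $A,B$ form a set of dimension $|A|+|B|-1\leq|A+B|\leq|S|$. So the dimension $2|S|$ is attained by matrices of rank two.

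Such a matrix can be written as $X_{\lambda\mu}=\det(a_\lambda,b_\mu)$ with $a_\lambda,b_\mu\in\C^2\setminus\{0\}$ for $\lambda\in A$ and $\mu\in B$. Both families of vectors span $\C^2$. Call the line spanned by $a_\lambda$ the colour of row $\lambda$, and similarly for columns. An entry in $A\times B$ vanishes exactly when its row and its column have the same colour. The \emph{type} of $X$ consists of $A$, $B$ and the partition of the disjoint union $A\sqcup B$ into colour classes. It determines the support of $X$.

For a type with $h$ classes, the vectors $a_\lambda,b_\mu$ depend on $|A|+|B|+h$ parameters. The free action $(a_\lambda,b_\mu)\mapsto(Ga_\lambda,Gb_\mu/\det G)$ of $GL_2(\C)$ leaves $X$ unchanged. So the matrices of this type form a set of dimension at most $|A|+|B|+h-4$. There are finitely many types, and we fix one for which this set lies in $\mathcal{Z}_S$ and has dimension $2|S|$. Let $A_\gamma$ and $B_\gamma$ be the sets of rows and columns of colour $\gamma$, and let $N_\gamma:=|A_\gamma|+|B_\gamma|$. Then
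\begin{align}\label{upper}
2|S|\leq|A|+|B|+h-4=2(|A|+|B|)-4-\sum_\gamma(N_\gamma-1).
\end{align}

Row $\max A$ and column $\max B$ have the same colour $c$. Otherwise $\max A+\max B$ would belong to $S$. The corresponding antidiagonal of $A\times B$ has length one, so Proposition \ref{propCut} for $A\times B$ would bound the dimension by $2|S|-1$.

The sets $A_1:=A\setminus A_c$ and $B_2:=B\setminus B_c$ are non-empty because the rank is two. Let $c_1$ be the colour of row $\min A_1$ and $c_2$ the colour of column $\min B_2$. Put $B_1:=B\setminus B_{c_1}$ and $A_2:=A\setminus A_{c_2}$, so that $\max B\in B_1$ and $\max A\in A_2$. The entries at the positions
\begin{align*}
(\{\min A_1\}\times B_1)\cup(A_1\times\{\max B\})
\end{align*}
are non-zero and lie on different antidiagonals. The same is true for $(A_2\times\{\min B_2\})\cup(\{\max A\}\times B_2)$. Hence
\begin{align}\label{lower}
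|S|\geq|A_i|+|B_i|-1,\qquad i=1,2.
\end{align}
Adding these two inequalities and comparing with \eqref{upper} gives
\begin{align}\label{colours}
\sum_{\gamma\neq c}(N_\gamma-1)\leq|B_{c_1}|+|A_{c_2}|-1.
\end{align}
Since $A_{c_1}$ and $B_{c_2}$ are non-empty, we have $N_{c_1}-1\geq|B_{c_1}|$ and $N_{c_2}-1\geq|A_{c_2}|$. So \eqref{colours} forces $c_1=c_2$, and its right-hand side equals $N_{c_1}-1$. It follows that all classes other than those of $c$ and $c_1$ are singletons. It also follows that equality holds in \eqref{colours}, and thus in \eqref{lower}.

A zero entry in $A_i\times B_i$ would require a third class with at least two elements. Hence $A_i+B_i\subseteq S$. As $|A_i+B_i|\geq|A_i|+|B_i|-1=|S|$, both pairs $(A_i,B_i)$ satisfy \eqref{tight}. They are different because $\max A\in A_2\setminus A_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propK}.]
(i) Legendre's formula gives $\ord\big(r!\,(r+1)!\big)=r+\ord\big(\lfloor r/2\rfloor!\,\lceil r/2\rceil!\big)$. Applying this to $r=p+q-4$, $r=p-2$ and $r=q-2$, we obtain
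\begin{align*}
\ord\delta(p,q)=\ord\binom{K-1}{\lfloor P\rfloor}+\ord\binom{K-1}{\lfloor Q\rfloor}.
\end{align*}
Here $K-1=\lfloor P\rfloor+(\lceil Q\rceil-1)=\lfloor Q\rfloor+(\lceil P\rceil-1)$. By Kummer's theorem, $\binom{x+y}{x}$ is even exactly when $x$ and $y$ have a common binary digit $1$.

(ii) By symmetry we may assume that $\lfloor P\rfloor$ and $\lceil Q\rceil-1$ both contain the power of two $L$ in their binary expansions. Then there are integers $i,j\geq0$ with
\begin{align*}
(2i+1)L\leq P<(2i+2)L,\qquad (2j+1)L<Q\leq(2j+2)L.
\end{align*}
Put $k^*:=(2i+2j+2)L$, so that $0<k^*<K$.

Let $S$ be as in the statement and let $(A,B)$ satisfy \eqref{tight}. Put $\alpha:=(\max A-\min A)/2$ and $\beta:=(\max B-\min B)/2$, so that $\alpha+\beta=k^*$. We claim that $\alpha$ and $\beta$ are multiples of $2L$. If $A$ or $B$ is a singleton, then $\{\alpha,\beta\}=\{0,k^*\}$ and the claim is clear. Otherwise, the equality $|A+B|=|A|+|B|-1$ implies that $A$ and $B$ are arithmetic progressions with the same difference \cite[Chapter 1]{Nathanson}. Then $S$ is a progression with that difference as well. As $S$ is symmetric and omits $0$, it consists of odd multiples of its least positive element $d$, and the difference is $2d$. Since $k^*/d$ is odd, $2L$ divides $d$. It therefore divides $\alpha=d(|A|-1)$ and $\beta=d(|B|-1)$.

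Now $\alpha\leq P$ gives $\alpha\leq2iL$, and $\beta\leq Q\leq(2j+2)L$. Together with $\alpha+\beta=k^*$ this forces $\alpha=2iL$ and $\beta=Q$. Hence $\max B=Q$ and $\min B=-Q$, and consequently $\max A=\alpha$ and $\min A=-\alpha$. If $i=0$, then $(A,B)=(\{0\},S)$. If $i>0$, then $A$ and $B$ are the progressions of difference $2d$ with these endpoints. In both cases the pair is determined by $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thmL}}
We follow the method by which Atiyah and Hirzebruch \cite{AH2} and Mayer \cite{Mayer} derive non-embedding theorems from the integrality of characteristic numbers. Two standard facts are needed.

First, let $\mathcal{N}$ be an oriented real vector bundle of rank $2\kappa$ or $2\kappa+1$ with formal Pontryagin roots $y_i^2$, and let $c$ be an integral lift of $w_2(\mathcal{N})$. The associated $\mathrm{Spin}^c$ spinor bundle is a complex vector bundle with Chern character $2^\kappa e^{c/2}\prod_i\cosh(y_i/2)$ \cite{LM}. Second, for every continuous complex vector bundle $\mathcal{E}$ on a compact complex manifold $Y$, the number $\int_Y\operatorname{ch}(\mathcal{E})\operatorname{td}(Y)$ is an integer \cite{AH1}.

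\begin{proposition}\label{propSpin}
Let $p,q\geq2$, and let $M:M_\R(p,q)\to\R^m$ be linear with $\ker M\cap M^2_\R(p,q)=\{0\}$. Then
\begin{align*}
m\geq2(p+q)-6-2\ord\binom{p+q-4}{p-2}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmL}.]
The upper bound was shown after Proposition \ref{propOrbit}. If $s_1=s_2=1$, then $m_\R=2$ by Proposition \ref{propRed}. Otherwise we apply Proposition \ref{propSpin} to the block from Proposition \ref{propRed}. We have $p+q-4\leq s_1+s_2$, so by Kummer's theorem $\ord\binom{p+q-4}{p-2}\leq\log_2(s_1+s_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSpin}.]
If $p=2$, then $M$ is injective and $m\geq2q$. Let $p\geq3$, and consider the smooth quadric
\begin{align*}
Y:=\{[z]\in\C\mathbb{P}^{p-1}:z^tz=0\}
\end{align*}
with hyperplane class $h$. Taking real parts embeds the tautological line bundle $\mathcal{O}(-1)$ as a real plane bundle in the trivial bundle $Y\times\R^p$. The map $M$ is injective on the matrices whose columns lie in any one of these planes. It therefore embeds the sum of $q$ copies of $\mathcal{O}(-1)$, viewed as a real bundle, in $Y\times\R^m$.

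The orthogonal complement $\mathcal{N}$ is oriented of rank $m-2q$. It satisfies
\begin{align*}
w_2(\mathcal{N})\equiv qh\pmod 2,\qquad \prod_i\cosh(y_i/2)=\cosh(h/2)^{-q}.
\end{align*}
Put $\kappa:=\lfloor(m-2q)/2\rfloor$ and $\eta:=e^h-1$. With $c=-qh$, the spinor bundle $\mathcal{E}$ has
\begin{align*}
\operatorname{ch}(\mathcal{E})=2^\kappa\big(e^{h/2}\cosh(h/2)\big)^{-q}=2^\kappa(1+\eta/2)^{-q}.
\end{align*}
We have $\operatorname{td}(Y)=\big(\frac{h}{1-e^{-h}}\big)^p\,\frac{1-e^{-2h}}{2h}$ and $\int_Yh^{p-2}=2$. So for every power series $\varphi$ in $h$,
\begin{align*}
\int_Y\varphi\operatorname{td}(Y)=\operatorname*{Res}_{h=0}\ \varphi\,\frac{1-e^{-2h}}{(1-e^{-h})^p}\,dh
=\operatorname*{Res}_{\eta=0}\ \varphi\,\frac{2(1+\eta/2)(1+\eta)^{p-3}}{\eta^{p-1}}\,d\eta.
\end{align*}
Take $\varphi=\operatorname{ch}(\mathcal{E}\otimes\mathcal{O}(3-p))=2^\kappa(1+\eta/2)^{-q}(1+\eta)^{3-p}$. The residue is then $2^{\kappa+1}$ times the coefficient of $\eta^{p-2}$ in $(1+\eta/2)^{1-q}$. Hence
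\begin{align*}
2^{\kappa+3-p}\binom{p+q-4}{p-2}\in\Z.
\end{align*}
This gives $\kappa\geq p-3-\ord\binom{p+q-4}{p-2}$, and the claim follows from $m\geq2q+2\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thmConv}}
If $m<m_0$, no pair is identifiable by Theorem \ref{thmC}, by Theorem \ref{thmS}, or by the first paragraph of the proof of Theorem \ref{thmD}, respectively.

Let $m\geq m_0$, and let $\odot$ denote the entrywise product. By \cite[Proposition IV.4]{KK}, the complex pairs $(Y,Z)\in M_\C(m,n_1)\times M_\C(m,n_2)$ for which $(u,v)\mapsto(Yu)\odot(Zv)$ is not $(s_1,s_2)$-injective form a set of less than full algebraic dimension. So they lie in the zero set of a non-zero polynomial $\pi$. Let $W$ be the discrete Fourier matrix. It turns $\circledast$ into $\odot$ up to an invertible linear map, so $(E,D)$ is identifiable whenever $\pi(WE,WD)\neq0$. This expression is a non-zero complex polynomial in $(E,D)$. It therefore vanishes only on a null set of complex pairs and only on a null set of real pairs. \qed

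\end{document}
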